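\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{kernelestimate}[theorem]{Kernel estimate}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathbb A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\sK}{\mathsf K}
\newcommand{\fa}{\mathfrak a}
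\newcommand{\fp}{\mathfrak p}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Hom}{Hom}

\title[Polynomial corners at density $q^{-1/6}$]{Polynomial corners in finite fields at density $q^{-1/6}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\phi_1,\phi_2$ be polynomials or rational functions of degree at most $d$ over a finite field $\Fq$ of large characteristic, with $1,\phi_1,\phi_2$ linearly independent. We prove that every $A\subset\Fq^2$ with $|A|\ge C_d\,q^{2-1/6}$ contains a nontrivial corner
$$
(x_1,x_2),\qquad (x_1+\phi_1(y),x_2),\qquad (x_1,x_2+\phi_2(y)).
$$
The previous bound, due to Li--Shen--Truong--Wu, was $p^{2-1/14}$ for polynomials over prime fields.

The proof rests on a smoothing inequality with gain $q^{-1/4}$, which is optimal for every pair and every field. We obtain it by estimating all moments of the correlation matrices. The resulting criterion for three sets to span a corner is sharp up to a constant. For a single set we do not determine the threshold. We construct corner-free sets of size $q^{7/4}$ and, in infinitely many prime fields, of size $p^{3/2+\varepsilon}$.
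\end{abstract}
\maketitle

\section{Introduction}

Over a finite field, a polynomial pattern with independent shifts already appears in sets whose density is a negative power of the size of the field. This paper is about the value of that power for the three-point corner.

Let $q$ be a power of a prime $p$. We call $\phi_1,\phi_2\in\Fq(y)$ an \emph{independent pair of degree at most $d$} if their numerators and denominators have degree at most $d$ and $1,\phi_1,\phi_2$ are linearly independent. Two linearly independent polynomials vanishing at $0$ form such a pair. Let $U\subset\A^1$ be the complement of the poles. A \emph{corner} is a configuration
$$
(x_1,x_2),\qquad (x_1+\phi_1(y),x_2),\qquad (x_1,x_2+\phi_2(y)),
$$
indexed by $x=(x_1,x_2)\in\Fq^2$ and $y\in U(\Fq)$. It is \emph{nontrivial} if $y\,\phi_1(y)\phi_2(y)\ne0$.

The subject goes back to the polynomial Szemer\'edi theorem of Bergelson--Leibman \cite{BL}. Power savings for the progression $x,\ x+\phi_1(y),\ x+\phi_2(y)$ in $\Fp$ were found by Bourgain--Chang \cite{BC}, Peluse \cite{Peluse} and Dong--Li--Sawin \cite{DLS}, who reached sets of size $p^{1-1/12}$, and by Hong--Lim \cite{HongLim} for rational functions. For the pair $(y,y^2)$, the exponent $1/12$ was raised to $1/8$ by Kavrut--Wu \cite{KW} and to $1/6$ by Lewko \cite{Lewko}.

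For corners, Han--Lacey--Yang \cite{HLY} obtained the density $p^{-1/16}$ for polynomials that have distinct degrees or are both quadratic. Kuca \cite{Kuca} proved a power saving for all linearly independent polynomials, and Lim \cite{Lim} obtained $p^{-1/122880}$ for rational functions. Li--Shen--Truong--Wu \cite{LSTW} recently reached $p^{-1/14}$ for all linearly independent polynomials vanishing at $0$. We replace $1/14$ by $1/6$.

\begin{theorem}\label{thm:main}
For every $d\ge1$ there are constants $C=C(d)$ and $p_0=p_0(d)$ such that the following holds. Let $\Fq$ have characteristic $p>p_0$, and let $\phi_1,\phi_2\in\Fq(y)$ be an independent pair of degree at most $d$. Then every $A\subset\Fq^2$ with
$$
|A|\ge Cq^{2-1/6}
$$
contains at least $\frac12|A|^3q^{-3}$ nontrivial corners.
\end{theorem}

Taking $A=\{x:x_1+x_2\in B\}$ shows that every $B\subset\Fq$ with $|B|\ge Cq^{5/6}$ contains a nontrivial progression $x,\ x+\phi_1(y),\ x+\phi_2(y)$. Thus Lewko's exponent holds for every independent pair.

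Theorem~\ref{thm:main} follows from two estimates, both of which are sharp. Norms on $\Fq^2$ are taken with respect to the uniform probability measure, and implied constants depend only on $d$. Put
$$
\cA(f_1,f_2)(x)=\E_{y\in U(\Fq)}f_1(x_1+\phi_1(y),x_2)\,f_2(x_1,x_2+\phi_2(y)).
$$
Let $P_1f=\E_{x_1}f$ and $P_2f=\E_{x_2}f$ be the row and column averages. As in \cite{LSTW}, we use the fibre energies
$$
\cR(f)=\E_{x_2}\bigl(\E_{x_1}|f|^2\bigr)^2,\qquad
\cC(f)=\E_{x_1}\bigl(\E_{x_2}|f|^2\bigr)^2 .
$$

\begin{theorem}\label{thm:smooth}
For $\Fq,\phi_1,\phi_2$ as in Theorem~\ref{thm:main} and all $f_1,f_2:\Fq^2\to\mathbb C$,
\begin{equation}\label{eq:smooth}
\|\cA(f_1,f_2)-P_1f_1\,P_2f_2\|_2\lesssim q^{-1/4}\,\cR(f_1)^{1/4}\,\cC(f_2)^{1/4}\le q^{-1/4}\|f_1\|_4\|f_2\|_4 .
\end{equation}
For every such field and pair there are nonzero $f_1,f_2$ for which the left side is at least $(2d)^{-1}q^{-1/4}\|f_1\|_4\|f_2\|_4$.
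\end{theorem}

The gain in \cite{HLY,LSTW} is $p^{-1/8}$. For sets $A_0,A_1,A_2\subset\Fq^2$, define the normalized corner count and its main term by
$$
\Lambda=\E_x\one_{A_0}\,\cA(\one_{A_1},\one_{A_2}),\qquad
M=\E_x\one_{A_0}\,P_1\one_{A_1}\,P_2\one_{A_2}.
$$

\begin{theorem}\label{thm:three}
For $\Fq,\phi_1,\phi_2$ as in Theorem~\ref{thm:main} and all $A_0,A_1,A_2\subset\Fq^2$,
\begin{equation}\label{eq:count}
|\Lambda-M|\lesssim q^{-1/4}M^{1/2}.
\end{equation}
In particular, $\Lambda>0$ once $M\ge C(d)q^{-1/2}$. On the other hand, if $q$ is a square, $p\ge5$ and $(\phi_1,\phi_2)=(y,y^2)$, then there are sets with $M\ge q^{-1/2}/200$ and $\Lambda=0$.
\end{theorem}

The three sets in this example have different sizes, and we do not know whether the exponent in Theorem~\ref{thm:main} is optimal. A random set of size $q^{3/2}$ has about as many corners as points, so one might expect $q^{3/2+o(1)}$ to be the truth, at least for prime $q$. This is false.

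\begin{theorem}\label{thm:lower}\leavevmode
\begin{enumerate}[label=\rm(\roman*),leftmargin=2.2em]
\item If $q$ is an odd fourth power, then some $A\subset\Fq^2$ with $|A|=q^{7/4}$ has no nontrivial corner for the pair $(y^2,y^4)$.
\item There is $\varepsilon>0$ such that, for infinitely many primes $p$, some $B\subset\Fp$ with $|B|\ge p^{1/2+\varepsilon}$ contains no progression $x,\ x+y,\ x+y^2$ with $y\ne0$. Hence $\{x\in\Fp^2:x_1+x_2\in B\}$ has at least $p^{3/2+\varepsilon}$ points and no nontrivial corner for the pair $(y,y^2)$.
\end{enumerate}
\end{theorem}

For the pair $(y,y^2)$, Lewko \cite{Lewko} gave progression-free sets of size $q^{2/3}$ in cubic extensions and of size $\gg q^{1/2}$ in every field. These lift to corner-free sets of size $q^{5/3}$ and $\gg q^{3/2}$. The best exponent that could stand in Theorem~\ref{thm:main} is now known to lie between $1/6$ and $1/4$. Remark~\ref{rem:barrier} shows that no Lebesgue-space smoothing inequality valid in all these fields gives more than $1/6$.

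\smallskip
{\bf All moments of the correlation matrix.}\ \
As in \cite{DLS,HLY}, squaring $\cA$ produces a $q\times q$ matrix for each frequency shift $H\ne0$. In our normalization the matrix has Hilbert--Schmidt norm $O(q)$. The papers \cite{HLY,LSTW} bound the entries of its Gram matrix one at a time, which gives the operator norm $O(q^{3/4})$. We prove the bound $O(q^{1/2})$.

Kavrut--Wu \cite{KW} and Lim \cite{Lim} iterated the $TT^*$ step once more. Lewko \cite{Lewko} observed, for the progression $x,\ x+y,\ x+y^2$, that indefinite iteration would give the exponent $5/6+\epsilon$ if certain singular exponential sums in many variables had square-root cancellation. He avoided these sums by recognizing a multiplicative convolution, which is special to that pair. We prove the cancellation for every pair by summing the variables two at a time. Each step acts on complexes of sheaves on the line and raises the top cohomological degree by at most one. This is a semiperversity argument in the spirit of Katz--Laumon \cite{KL}. Its input is a Jacobian computation related to the generic finiteness of the augmented map in \cite{LSTW}, but with no distinction between resonant and nonresonant shifts. Katz's bound for Betti numbers \cite{Katz} is exponential in the order of the moment, so no factor $q^\epsilon$ is lost.

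\smallskip
{\bf Weights on rows and columns.}\ \
The two fibre energies are at most $1$ after each row of $A_1$ and each column of $A_2$ has been normalized in $L^2$. Moving the normalizing factors onto $A_0$ produces a function whose squared norm is exactly $M$. This gives \eqref{eq:count} with no regularity assumption on the sets.

\smallskip
Section~\ref{sec:reduction} states the kernel estimate, and Section~\ref{sec:threshold} deduces the upper bounds from it. The kernel estimate is proved in Section~\ref{sec:kernel}. Section~\ref{sec:sharp} contains the sharpness examples, and Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}. The results that we quote are stated in Section~\ref{sec:appendix}.

\section{The reduction to a kernel estimate}\label{sec:reduction}

In Sections~\ref{sec:reduction}--\ref{sec:kernel} we fix an independent pair of degree at most $d$ and assume that $p$ is large in terms of $d$. Let $N=|U(\Fq)|$, so that $q-2d\le N\le q$. Fix a nontrivial additive character $\psi$ of $\Fq$ and write $\widehat f(\xi)=\E_xf(x)\psi(-x\cdot\xi)$.

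On $U\times U$ define
$$
u(y,z)=\phi_1(y)-\phi_1(z),\qquad v(y,z)=\phi_2(y)-\phi_2(z).
$$
For $H=(H_1,H_2)\in\Fq^2$ let $\phi_H=H_1\phi_1-H_2\phi_2$. When $H\ne0$, this function is nonconstant and has degree at most $2d$. The \emph{correlation matrix} is
$$
\sK_H(a,b)=\sum_{\substack{y,z\in U(\Fq)\\ u(y,z)=a,\ v(y,z)=b}}\psi\bigl(\phi_H(z)\bigr),\qquad a,b\in\Fq .
$$

\begin{kernelestimate}\label{est:kernel}
For every $H\ne0$,
$$
\|\sK_H\|_{\ell^2(\Fq)\to\ell^2(\Fq)}\le(d+3)^{11}q^{1/2}.
$$
\end{kernelestimate}

The next lemma is a physical-space form of the expansion in \cite[Lemma~4.2]{HLY}.

\begin{lemma}\label{lem:expand}
Let $F_a(x)=f_1(x_1+a,x_2)\overline{f_1(x)}$ and $G_b(x)=f_2(x_1,x_2+b)\overline{f_2(x)}$. Then
$$
\|\cA(f_1,f_2)\|_2^2=\sum_{H\in\Fq^2}I(H),\qquad
I(H)=N^{-2}\sum_{a,b\in\Fq}\widehat F_a(H)\,\widehat G_b(-H)\,\sK_H(a,b).
$$
Moreover,
\begin{equation}\label{eq:energy}
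\sum_{a,H}|\widehat F_a(H)|^2=q\,\cR(f_1),\qquad \sum_{b,H}|\widehat G_b(H)|^2=q\,\cC(f_2).
\end{equation}
\end{lemma}

\begin{proof}
Expanding the square gives
$$
\|\cA(f_1,f_2)\|_2^2=\E_{y,z}\E_x\,F_{u(y,z)}(x_1+\phi_1(z),x_2)\,G_{v(y,z)}(x_1,x_2+\phi_2(z)).
$$
By Fourier inversion, the average in $x$ equals $\sum_H\widehat F_{u}(H)\widehat G_{v}(-H)\psi(\phi_H(z))$. Grouping the pairs $(y,z)$ by the values of $u$ and $v$ proves the first identity. By Plancherel, the first sum in \eqref{eq:energy} is
$$
\sum_a\E_x|f_1(x_1+a,x_2)|^2|f_1(x)|^2=q\,\cR(f_1).
$$
The second sum is computed in the same way.
\end{proof}

\section{The smoothing inequality and the \texorpdfstring{$q^{-1/6}$}{q to the -1/6} threshold}\label{sec:threshold}

\begin{proposition}\label{prop:smooth}
Kernel Estimate~\ref{est:kernel} implies \eqref{eq:smooth}.
\end{proposition}

\begin{proof}
We have
$$
\cA(f_1,f_2)-P_1f_1\,P_2f_2=\cA(f_1-P_1f_1,f_2)+\cA(P_1f_1,f_2-P_2f_2).
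$$
The maps $P_1$ and $1-P_1$ are orthogonal projections on each row, so they do not increase $\cR$. Likewise $1-P_2$ does not increase $\cC$. It therefore suffices to bound $\|\cA(f_1,f_2)\|_2$ when $P_1f_1=0$ or $P_2f_2=0$.

Since $\widehat F_a(0)=\sum_n|\widehat f_1(n)|^2\psi(n_1a)$ and $\widehat G_b(0)=\sum_m|\widehat f_2(m)|^2\psi(m_2b)$,
$$
I(0)=\sum_{n,m\in\Fq^2}|\widehat f_1(n)|^2|\widehat f_2(m)|^2\,\bigl|\E_y\psi(n_1\phi_1(y)+m_2\phi_2(y))\bigr|^2 .
$$
The terms with $n_1=m_2=0$ vanish by our assumption. Weil's bound (Section~\ref{app:curves}) applies to the others and gives
$$
I(0)\lesssim q^{-1}\|f_1\|_2^2\|f_2\|_2^2\le q^{-1}\cR(f_1)^{1/2}\cC(f_2)^{1/2}.
$$
For the remaining shifts we use the kernel estimate, Cauchy--Schwarz in $H$, and \eqref{eq:energy}:
$$
\sum_{H\ne0}|I(H)|\lesssim q^{-3/2}\sum_H\Bigl(\sum_a|\widehat F_a(H)|^2\Bigr)^{1/2}\Bigl(\sum_b|\widehat G_b(-H)|^2\Bigr)^{1/2}
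\le q^{-1/2}\cR(f_1)^{1/2}\cC(f_2)^{1/2}.
$$
This proves the first inequality in \eqref{eq:smooth}. The second is Cauchy--Schwarz.
\end{proof}

\begin{proposition}\label{prop:threshold}
The inequality \eqref{eq:smooth} implies \eqref{eq:count} and Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
Write $r(x_2)=P_1\one_{A_1}$ and $c(x_1)=P_2\one_{A_2}$, and set
$$
f_0=(rc)^{1/2}\one_{A_0},\qquad f_1=r^{-1/2}\one_{A_1},\qquad f_2=c^{-1/2}\one_{A_2},
$$
with $f_i=0$ off $A_i$. The first two points of a corner share a row, and the first and third share a column. So the weights cancel:
$$
\E_xf_0\,\cA(f_1,f_2)=\Lambda,\qquad \E_xf_0\,P_1f_1\,P_2f_2=M.
$$
Also $\cR(f_1)\le1$, $\cC(f_2)\le1$ and $\|f_0\|_2^2=M$. Cauchy--Schwarz and \eqref{eq:smooth} now give \eqref{eq:count}.

Next let $A_0=A_1=A_2=A$ and $\delta=|A|/q^2\ge Cq^{-1/6}$. We recall the bound $M\ge\delta^3$ from \cite{LSTW}. It follows from H\"older's inequality:
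$$
\delta\le\bigl(\E_x\one_A\,rc\bigr)^{1/3}\bigl(\E_x\one_A/r\bigr)^{1/3}\bigl(\E_x\one_A/c\bigr)^{1/3}\le M^{1/3}.
$$
Thus $M\ge C^3q^{-1/2}$, and \eqref{eq:count} gives $\Lambda\ge0.9\,M$ if $C$ is large. Since we may assume $N\ge0.9\,q$, the set $A$ contains $q^2N\Lambda\ge0.8\,\delta^3q^3$ corners. At most $2d+1$ parameters satisfy $y\phi_1(y)\phi_2(y)=0$. They account for at most $(2d+1)\delta q^2\le0.3\,\delta^3q^3$ corners.
\end{proof}

\section{The proof of the kernel estimate}\label{sec:kernel}

Fix $H\ne0$. Varieties and sheaves in this section are taken over $\overline{\F}_q$, and sheaves are constructible $\Ql$-sheaves with $\ell\ne p$. Let $X=U\times U$, with coordinates $(y,z)$, and let
$$
\cL=\cL_\psi(\phi_H(z))
$$
be the Artin--Schreier sheaf on $X$. We assume $p$ so large that every degree bounded below by $O_d(1)$ notation is less than $p$.

\subsection{Two Jacobians}

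A nonconstant rational function of degree less than $p$ has nonzero derivative. Hence $\phi_1'$ and $\phi_2'$ are nonzero, and
$$
\rho=\phi_1'/\phi_2'
$$
is nonconstant, since otherwise some $\phi_1-\gamma\phi_2$ would be constant. Direct computation gives
\begin{equation}\label{eq:jac}
du\wedge dv=\phi_2'(y)\phi_2'(z)\bigl(\rho(z)-\rho(y)\bigr)\,dy\wedge dz\ne0
\end{equation}
and
\begin{equation}\label{eq:theta}
d\phi_H(z)\wedge dv=\theta\,du\wedge dv,\qquad\text{where}\quad\theta=\frac{H_1\rho(z)-H_2}{\rho(y)-\rho(z)}.
\end{equation}
Thus $\theta$ is the derivative of the phase with respect to $u$ along the fibres of $v$.

\begin{lemma}\label{lem:jacobian}
The form $du\wedge d\theta$ is not identically zero.
\end{lemma}

\begin{proof}
The derivation $\partial=\phi_1'(y)^{-1}\partial_y+\phi_1'(z)^{-1}\partial_z$ annihilates $u$. Suppose that $du\wedge d\theta=0$. Then $\partial\theta=0$.

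If $H_1=0$, then $\partial(\rho(y)-\rho(z))=0$. So $\rho'/\phi_1'$ takes the same value at $y$ and at $z$, and it is a constant $\gamma$. This can be written as $d\rho/\rho=\gamma\,d\phi_2$.

If $H_1\ne0$, put $\sigma=H_1\rho-H_2$. Then $1+H_1/\theta=\sigma(y)/\sigma(z)$ is annihilated by $\partial$. So $\sigma'/(\sigma\phi_1')$ is a constant $\gamma$, that is, $d\sigma/\sigma=\gamma\,d\phi_1$.

In both cases, a nonconstant rational function of degree $O_d(1)$ has an exact logarithmic differential. At a zero of the function this differential has nonzero residue, because the order of vanishing is less than $p$. Exact differentials have no residues, so this is a contradiction.
\end{proof}

\subsection{Vanishing on almost every fibre}

Write $X_b=v^{-1}(b)$. In the next lemma $\cF$ is arbitrary, and we need no bound on the number of exceptions.

\begin{lemma}\label{lem:generic}
For every sheaf $\cF$ on $\A^1$, we have $H^2_c(X_b,u^*\cF\otimes\cL)=0$ for all but finitely many $b\in\overline{\F}_q$.
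\end{lemma}

\begin{proof}
Let $\cF$ be lisse on a dense open set $B\subset\A^1$. By \eqref{eq:jac} and Lemma~\ref{lem:jacobian}, there is a dense open set $X^\circ\subset u^{-1}(B)$ on which both $(u,v)$ and $(u,\theta)$ are \'etale maps to $\A^2$. The complement of $X^\circ$ contains a component of $X_b$ for only finitely many $b$. For all other $b$ we may replace $X_b$ by the smooth curve $X_b\cap X^\circ$, which is \'etale over $B$ through $u$. Passing to composition factors, we may also assume that $\cF|_B$ is irreducible.

Suppose that the lemma fails. By Section~\ref{app:curves}, for infinitely many $b$ there is then a component $Z_b$ of $X_b\cap X^\circ$ carrying a nonzero map $u^*\cF\to\cL^{-1}$. We claim that the images of all these curves under $(u,\theta)$ have the same Zariski closure.

Take two of them, $Z=Z_b$ and $Z'=Z_{b'}$. After shrinking $B$ for this pair, we may assume that both are finite \'etale over $B$. By adjunction and irreducibility, $\cF$ embeds in both $u_*(\cL^{-1}|_Z)$ and $u_*(\cL^{-1}|_{Z'})$. These two sheaves have finite monodromy, so they are semisimple. Therefore
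$$
0\ne\Hom_B\bigl(u_*(\cL^{-1}|_Z),\,u_*(\cL^{-1}|_{Z'})\bigr)
=\Hom_{Z\times_BZ'}\bigl(\mathrm{pr}_1^*\cL^{-1},\,\mathrm{pr}_2^*\cL^{-1}\bigr).
$$
It follows that $\cL_\psi(\phi_H(z)-\phi_H(z'))$ is trivial on some component $Y$ of $Z\times_BZ'$.

The curve $Y$ is open in an irreducible component of the subvariety of $U^4$ given by
$$
v(y,z)=b,\qquad v(y',z')=b',\qquad u(y,z)=u(y',z').
$$
By B\'ezout's inequality, $\phi_H(z)-\phi_H(z')$ has degree $O_d(1)$ on $Y$ if it is nonconstant. As its Artin--Schreier sheaf is trivial, it must be constant (Section~\ref{app:curves}). Differentiating with respect to $u$ and using \eqref{eq:theta}, we find that
$$
\theta(y,z)=\theta(y',z')\qquad\text{on }Y.
$$
Since $Y$ dominates both $Z$ and $Z'$, the claim follows.

The infinitely many curves $Z_b$ therefore lie in the preimage of a single curve under $(u,\theta):X^\circ\to\A^2$. This map is \'etale, so the preimage is one-dimensional and has finitely many components. This is a contradiction.
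\end{proof}

For a bounded constructible complex $\cK$ on $\A^1$, define
$$
\Phi(\cK)=Rv_!(u^*\cK\otimes\cL),\qquad \Phi'(\cK)=Ru_!(v^*\cK\otimes\cL^{-1}).
$$
We say that $\cK$ has \emph{level at most $n$} if $\cH^j(\cK)=0$ for $j>n$ and $\cH^n(\cK)$ has finite support.

\begin{lemma}\label{lem:level}
If $\cK$ has level at most $n$, then $\Phi(\cK)$ and $\Phi'(\cK)$ have level at most $n+1$.
\end{lemma}

\begin{proof}
The functor $\Phi'$ is the functor $\Phi$ for the pair $(\phi_2,\phi_1)$ and the shift $(H_2,H_1)$, so it suffices to treat $\Phi$. Consider the spectral sequence
$$
E_2^{i,j}=R^iv_!\bigl(u^*\cH^j(\cK)\otimes\cL\bigr)\ \Longrightarrow\ \cH^{i+j}(\Phi(\cK)).
$$
The fibres of $v$ have dimension at most one, so $E_2^{i,j}=0$ unless $i\le2$ and $j\le n$. We must show that $E_2^{2,n-1}$ and $E_2^{1,n}$ have finite support and that $E_2^{2,n}=0$. The first assertion is Lemma~\ref{lem:generic}, by proper base change.

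The sheaf $\cH^n(\cK)$ is a finite sum of rank-one skyscrapers. The skyscraper at $a$ contributes $H^i_c(X_{a,b},\cL)$ to the stalk of $E_2^{i,n}$ at $b$, where $X_{a,b}=\{u=a,\ v=b\}$. The scheme $X_{a,b}$ is finite unless it contains a component of the curve $\{u=a\}$. For fixed $a$ this happens for only finitely many $b$. Hence $E_2^{1,n}$ has finite support.

Finally, $z$ is nonconstant on each component of $\{u=a\}$, because $\phi_1$ is nonconstant. So $\phi_H(z)$ is nonconstant of degree $O_d(1)$ on that component, and $\cL$ is nontrivial there. Thus $H^2_c(X_{a,b},\cL)=0$ for all $a,b$, and $E_2^{2,n}=0$.
\end{proof}

\subsection{The moments}

\begin{proof}[Proof of Kernel Estimate~\ref{est:kernel}]
Fix $k\ge1$ and $a\in\Fq$. Let $W\subset X^{2k}$ be the variety of tuples $w_j=(y_j,z_j)$ satisfying the $2k+1$ equations
\begin{gather*}
u(w_1)=a,\qquad u(w_{2k})=a,\\
v(w_{2i-1})=v(w_{2i})\quad(1\le i\le k),\qquad u(w_{2i})=u(w_{2i+1})\quad(1\le i<k).
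\end{gather*}
With $g=\sum_{j=1}^{2k}(-1)^{j-1}\phi_H(z_j)$, matrix multiplication gives
$$
(\sK_H\sK_H^*)^k(a,a)=\sum_{w\in W(\Fq)}\psi(g(w)).
$$
Let $\delta_a$ be the skyscraper sheaf at $a$, which has level at most $0$. By proper base change and the projection formula, $R\Gamma_c(W,\cL_\psi(g))$ is the stalk at $a$ of $(\Phi'\Phi)^k(\delta_a)$. Applying Lemma~\ref{lem:level} $2k$ times, we obtain
\begin{equation}\label{eq:vanish}
H^i_c(W,\cL_\psi(g))=0\qquad(i>2k).
\end{equation}

To bound the Betti numbers, write $\phi_i=a_i/b_i$ in lowest terms. The map $y\mapsto(y,\phi_1(y),\phi_2(y))$ identifies $U$ with the closed subvariety of $\A^3$ given by the two equations $b_i(y)s_i=a_i(y)$. In this way $W$ is cut out in $\A^{12k}$ by $10k+1$ equations of degree at most $d+1$, and $g$ becomes linear. The theorems of Deligne and Katz (Section~\ref{app:sums}), together with \eqref{eq:vanish}, give
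$$
\bigl|(\sK_H\sK_H^*)^k(a,a)\bigr|\le3(d+3)^{22k+1}q^k .
$$
Summing over $a$,
$$
\|\sK_H\|^{2k}\le\operatorname{tr}\,(\sK_H\sK_H^*)^k\le3(d+3)^{22k+1}q^{k+1}.
$$
No condition on $p$ depended on $k$. We may therefore take $2k$-th roots and let $k\to\infty$ with $q$ fixed.
\end{proof}

With Propositions~\ref{prop:smooth} and~\ref{prop:threshold}, this proves Theorem~\ref{thm:main} and the upper bounds in Theorems~\ref{thm:smooth} and~\ref{thm:three}.

\section{The sharpness of the estimates}\label{sec:sharp}

\begin{proof}[End of the proof of Theorem~\ref{thm:smooth}]
For $\lambda,a\in\Fq$ let
$$
g_\lambda(a)=\sum_{y\in U(\Fq):\ \phi_1(y)=a}\psi(\lambda\phi_2(y)),
$$
so that $|g_\lambda|\le d$. Orthogonality gives $\sum_\lambda\sum_a|g_\lambda(a)|^2\ge qN$, and $\lambda=0$ contributes at most $dN$. Hence $\sum_a|g_\lambda(a)|^2\ge N/2$ for some $\lambda\ne0$. Take
$$
f_1(x)=\overline{g_\lambda(x_1)},\qquad f_2(x)=\one_{x_1=0}\,\psi(\lambda x_2).
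$$
Then $P_2f_2=0$, $\|f_1\|_4\le d$ and $\|f_2\|_4=q^{-1/4}$. On the column $x_1=0$ we have $|\cA(f_1,f_2)|=N^{-1}\sum_a|g_\lambda(a)|^2\ge\frac12$. So $\|\cA(f_1,f_2)\|_2\ge\frac12q^{-1/2}$, as required.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:three}]
Let $q=Q^2$ and $\Fq=\F_Q(\omega)$ with $\omega^2=\nu\in\F_Q$. Write $x_1=a+b\omega$ and $x_2=a'+b'\omega$ with coordinates in $\F_Q$. Define
$$
\Psi_1(x)=-ab',\qquad \Psi_2(x)=ba'-\frac{b'^2}{4b},\qquad \Psi_0(x)=ab'-\nu b^3-\Psi_2(x),
$$
the last two for $b\ne0$. Suppose that $b\ne0$ and $x_1+y\in\F_Q$. Then $y=s-b\omega$ with $s\in\F_Q$, and $y^2=s^2+\nu b^2-2sb\omega$. Substituting gives
$$
\Psi_1(x_1+y,x_2)=-(a+s)b',\qquad \Psi_2(x_1,x_2+y^2)=\Psi_2(x)+\nu b^3+sb'.
$$
Therefore
\begin{equation}\label{eq:identity}
\Psi_0(x)+\Psi_1(x_1+y,x_2)+\Psi_2(x_1,x_2+y^2)=0.
\end{equation}

Let $S\subset\F_Q$ consist of the elements whose trace to $\Fp$ lies in $\{1,\dots,\lfloor p/3\rfloor\}$. Then $0\notin S+S+S$, and $\tau=|S|/Q\ge1/5$. Put
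$$
A_0=\{b\ne0,\ \Psi_0\in S\},\qquad A_1=\{b=0,\ \Psi_1\in S\},\qquad A_2=\{b\ne0,\ \Psi_2\in S\}.
$$
By \eqref{eq:identity}, $\Lambda=0$. Both $A_0$ and $A_2$ have density $\tau$ in each column with $b\ne0$; indeed, this remains true after fixing $b'$. The set $A_1$ has density $\tau/Q$ in each row with $b'\ne0$. Hence $M\ge\tau^3(1-Q^{-1})^2Q^{-1}\ge q^{-1/2}/200$.
\end{proof}

\begin{remark}\label{rem:barrier}
Suppose that, for the pair $(y,y^2)$ and all fields of large characteristic,
$$
\bigl|\E_xf_0\,\bigl(\cA(f_1,f_2)-P_1f_1P_2f_2\bigr)\bigr|\lesssim q^{-\alpha}\|f_0\|_{s_0}\|f_1\|_{s_1}\|f_2\|_{s_2},
$$
and let $\beta=\sum_i1/s_i<3$. Comparison with $M\ge\delta^3$ then yields corners at density $q^{-\alpha/(3-\beta)}$. We show that $\alpha/(3-\beta)\le1/6$.

Let $q=Q^2$. Write $\Nm$ and $\Tr$ for the norm and trace to $\F_Q$, and let $\chi$ be a nontrivial additive character of $\F_Q$. Take
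$$
f_1(x)=\chi(\Nm x_1),\qquad f_2(x)=\one_{x_1\ne0}\,\chi\bigl(\Tr(x_2x_1^{Q-1}/2)\bigr).
$$
Then $P_2f_2=0$. For $x_1\ne0$, substitute $y=x_1w$ and $t=\Tr w$. The phase in $\cA(f_1,f_2)(x)$ becomes $\Nm(x_1)(t+t^2/2)$ plus a term independent of $y$. So $|\cA(f_1,f_2)(x)|=q^{-1/4}$ whenever $x_1\ne0$, and a unimodular $f_0$ shows that $\alpha\le1/4$. Next let each $f_i$ be the indicator of $\{x_1+x_2\in\F_Q\}$. Then $\Lambda=q^{-1}$ and $M=q^{-3/2}$, which forces $\alpha+\beta/2\le1$. Together these give $6\alpha+\beta\le3$.
\end{remark}

\section{Large sets without corners}\label{sec:lower}

\subsection{Quartic extensions}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i)]
Let $q=Q^4$ and $\Fq=\F_{Q^2}(\omega)$, where $\omega^2=\nu$ is a nonsquare in $\F_{Q^2}$. Choose an $\F_Q$-linear form $\iota:\F_{Q^2}\to\F_Q$ with kernel $\F_Q$, and put $\pi(s_1+s_2\omega)=\iota(s_1)$ for $s_1,s_2\in\F_{Q^2}$.

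Suppose that $\pi(s)=\pi(s^2)=0$. Then $s_1$ and $s_1^2+\nu s_2^2$ lie in $\F_Q$, and hence so does $\nu s_2^2$. Every element of $\F_Q$ is a square in $\F_{Q^2}$, so $s_2=0$ and $s\in\F_Q$.

Now fix a nonsquare $\gamma\in\Fq$ and let
$$
A=\{x\in\Fq^2:\pi(\gamma x_1+\gamma^2x_2)=0\},\qquad |A|=q^{7/4}.
$$
If $A$ contains a corner for $(y^2,y^4)$, then $s=\gamma y^2$ satisfies $\pi(s)=\pi(s^2)=0$. So $\gamma y^2$ lies in $\F_Q$ and is a square in $\Fq$. This forces $y=0$.
\end{proof}

\subsection{Prime fields}

We combine two ideas of Pohoata. The first is the sieve by split primes in a class field tower, from his counterexample for the Elekes--R\'onyai problem \cite{PohoataER}. The second is the use of trace-zero elements to avoid squares \cite{PohoataMD}. The towers are of the kind used for the unit distance problem (see \cite{Remarks}), and a construction from such towers was transferred to $\Fp$ in \cite{BSSZ}. Here we need a small prime ideal that avoids a prescribed set, which Lemma~\ref{lem:primes} will supply.

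The first lemma is standard.

\begin{lemma}\label{lem:tower}
There are distinct odd primes $\ell_1,\dots,\ell_j$ and a number $\Delta\ge2$, with $j/\log\Delta$ as large as desired, such that the following holds. For arbitrarily large $n$, all the $\ell_i$ split completely in some totally real field of degree $n$ and discriminant $\Delta^n$.
\end{lemma}

\begin{proof}
Let $p_1,\dots,p_t$ be the first $t$ primes congruent to $1$ modulo $4$. Put $\Delta=(p_1\cdots p_t)^{1/2}$, so that $\log\Delta=O(t\log t)$, and let $k=\mathbb Q(\Delta)$. The field $k'=\mathbb Q(\sqrt{p_1},\dots,\sqrt{p_t})$ is totally real and unramified over $k$. Choose $j=\lfloor t^2/10\rfloor$ odd primes $\ell_i$ that split completely in $k'$.

Take the Galois group of the maximal totally real unramified pro-$2$ extension of $k$. Let $G$ be its quotient by the Frobenius elements at the $2j$ primes above the $\ell_i$. Then $G$ surjects onto $\operatorname{Gal}(k'/k)$, so it has generator rank $g\ge t-1$. By Section~\ref{app:towers} its relation rank is at most $g+2+2j$. This is less than $g^2/4$ for large $t$, so $G$ is infinite. The fields cut out by its finite quotients have the required properties.
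\end{proof}

Let $K$ be totally real of degree $n$ and discriminant $D$. We regard $\cO_K$ as a lattice of covolume $\sqrt D$ in $\mathbb R^n$, and write $\Nm$ and $\Tr$ for the norm and trace to $\mathbb Q$. For a nonzero ideal $\fa$, put $\lambda(\fa)=\log\Nm\fp$ if $\fa$ is a positive power of a prime ideal $\fp$, and $\lambda(\fa)=0$ otherwise.

\begin{lemma}\label{lem:primes}
There is an absolute constant $C_0\ge1$ such that, if $T\ge3$ and $T/\log T\ge C_0^nD$, then
$$
\sum_{\Nm\fa\le T}\lambda(\fa)\ge\frac{T}{C_0^nD\log T}.
$$
\end{lemma}

\begin{proof}
Fix a Schwartz function $\eta\ge0$ on $\mathbb R$ with $\eta(0)=0$, $\int\eta=1$ and Fourier support in $[-1,1]$. Let $\eta_1$ be a large constant multiple of $\eta*(1+s^2)^{-1}$. It is comparable to $(1+s^2)^{-1}$ and has Fourier support in $[-1,1]$. We may therefore assume that
$$
\bigl(1+|s|+\bigl|\log|s|\bigr|\bigr)\eta(s)\le\eta_1(s),\qquad \eta(s)\le\eta_1(s/h)\quad(h\ge1).
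$$
Put $\kappa=\int\eta_1\ge1$.

Every nonzero $\xi$ in the lattice dual to $\fa$ satisfies $\prod|\xi_i|\ge(D\Nm\fa)^{-1}$. So if $R^n\ge D\Nm\fa$ and $g_1,\dots,g_n\in\{\eta,\eta_1\}$, only the zero frequency survives in Poisson summation, and
\begin{equation}\label{eq:poisson}
\sum_{\alpha\in\fa}\prod_{i=1}^ng_i(\alpha_i/R)=\frac{R^n}{\sqrt D\,\Nm\fa}\prod_{i=1}^n\int g_i .
\end{equation}
For $R^n\ge D$, the weights $\sqrt D\,R^{-n}\prod_i\eta(\alpha_i/R)$ thus define a probability measure $\mathbb P_R$ on $\cO_K\setminus\{0\}$. By \eqref{eq:poisson},
\begin{equation}\label{eq:means}
\bigl|\E_R\log|\Nm\alpha|-n\log R\bigr|\le\kappa n,\qquad \E_R|\Nm\alpha|\le(\kappa R)^n .
\end{equation}
Moreover, $\mathbb P_R(\alpha\in\fa)=1/\Nm\fa$ when $\Nm\fa\le R^n/D$. For larger ideals, \eqref{eq:poisson} with $g_i=\eta_1$ at the scale $(D\Nm\fa)^{1/n}\ge R$ gives $\mathbb P_R(\alpha\in\fa)\le\kappa^nD/R^n$.

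Set $C_0=\kappa^2e^{2\kappa+2}$. Define $R$, $R_0$ and $Y$ by
$$
(\kappa R)^n=T/\log T,\qquad R_0=e^{-2\kappa-2}R,\qquad Y=R_0^n/D\ge1 .
$$
By \eqref{eq:means}, the mean of $\log|\Nm\alpha|=\sum_{\fa\ni\alpha}\lambda(\fa)$ at scale $R$ exceeds its mean at scale $R_0$ by at least $2n$. The ideals of norm at most $Y$ contribute equally to the two means. Therefore
$$
\sum_{\Nm\fa>Y}\lambda(\fa)\,\mathbb P_R(\alpha\in\fa)\ge2n .
$$
The ideals of norm greater than $T$ contribute at most
$$
\E_R\bigl(\one_{|\Nm\alpha|>T}\log|\Nm\alpha|\bigr)\le\frac{\log T}{T}\,\E_R|\Nm\alpha|\le1 .
$$
Each remaining probability is at most $\kappa^n/Y$. So $\sum_{\Nm\fa\le T}\lambda(\fa)\ge Y\kappa^{-n}$, which is the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(ii)]
With the notation of Lemma~\ref{lem:tower}, put
$$
L=\ell_1\cdots\ell_j,\qquad \vartheta=\prod_{i=1}^j\frac{\ell_i+1}{2\ell_i}\le(2/3)^j .
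$$
Fix the data so that $20C_0\Delta^2\vartheta\le1$, and let $K$ be one of the fields in that lemma, of large degree $n$.

By averaging, some cube of side $L$ contains at least $(L/\sqrt\Delta)^n$ points of $\cO_K$. Their traces take at most $nL+1$ values. So the cube contains a set $V\subset\cO_K$ of constant trace with
$$
|V|\ge(L/\sqrt\Delta)^n/(nL+1).
$$
Let
$$
E=\{t^2-Lw:\ t,w\in V-V\}.
$$
Since $\Tr(t^2-Lw)=\Tr(t^2)$ and $K$ is totally real, $t^2-Lw=0$ implies $t=0$.

The set $E$ lies in $[-L^2,2L^2]^n$ and consists of squares modulo $L$. The ring $\cO_K/L\cO_K\cong\prod_i\F_{\ell_i}^n$ has $(\vartheta L)^n$ squares. Distinct points in a coset of $L\cO_K$ differ by at least $L$ in some coordinate, so each coset has at most $(3L+1)^n$ points in this cube. Hence
$$
|E|\le(4\vartheta L^2)^n .
$$

Let $T=T_0^n$, where $T_0=5C_0\Delta\vartheta L^2\le L^2/(4\Delta)$. For large $n$, Lemma~\ref{lem:primes} gives
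$$
\sum_{\Nm\fa\le T}\lambda(\fa)\ge(5\vartheta L^2)^n/\log T .
$$
The ideals containing a nonzero element of $E$ contribute at most $|E|\,n\log(2L^2)$. The ideals whose norm is not prime contribute at most $n\sqrt T\log T$. Since $\vartheta L\ge1$, we have $\sqrt T\le L^n\le(4\vartheta L^2)^n$, so both contributions are negligible as $n\to\infty$. Consequently there is an ideal $\fp$ of prime norm $p\le T$ that contains no nonzero element of $E$.

As $-Lw\in E$ for all $w\in V-V$, we see that $L\notin\fp$ and that $V$ injects into $\cO_K/\fp=\Fp$. Let $B$ be the image of $L^{-1}V$ in $\Fp$. Suppose that $x,\ x+y,\ x+y^2\in B$. Then $Ly\equiv t$ and $Ly^2\equiv w$ for some $t,w\in V-V$. So $t^2-Lw\in\fp\cap E$, whence $t^2-Lw=0$. It follows that $t=0$ and $y=0$.

Finally, define $\varepsilon>0$ by $T_0^\varepsilon=3/2$. For large $n$,
$$
|B|=|V|\ge\frac{2^n\sqrt T}{nL+1}\ge T^{1/2+\varepsilon}\ge p^{1/2+\varepsilon}.
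$$
Since $p\ge|B|\to\infty$, infinitely many primes arise.
\end{proof}

\section{Appendix: Preliminaries}\label{sec:appendix}

\subsection{Sheaves and sums on curves}\label{app:curves}

We refer to \cite[Sommes trig.]{SGA} for the following facts. On a curve over $\overline{\F}_q$, the group $H^2_c$ is unchanged when finitely many points are removed. If $Z$ is smooth and connected and $\mathcal G$ is lisse, then $H^2_c(Z,\mathcal G)\ne0$ exactly when there is a nonzero map $\mathcal G\to\Ql$.

The sheaf $\cL_\psi(g)$ is trivial on $Z$ only if $\gamma g=h^p-h$ for some function $h$ on $Z$, where $\gamma\in\Fq^\times$ depends only on $\psi$. In that case $g$ is constant or has degree at least $p$. If $g\in\Fq(y)$ is nonconstant of degree $e<p$, then Weil's bound states that $\sum_y\psi(g(y))=O_e(q^{1/2})$, the sum running over the points of $\Fq$ that are not poles.

\subsection{The bounds of Deligne and Katz}\label{app:sums}

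Let $W\subset\A^n$ be defined over $\Fq$ by $m$ polynomials of degree at most $e$, and let $g$ be a polynomial of degree at most $e$. No smoothness is assumed. The trace formula and Deligne's theorem \cite[Th\'eor\`eme~3.3.1]{Deligne} give
$$
\Bigl|\sum_{w\in W(\Fq)}\psi(g(w))\Bigr|\le\sum_iq^{i/2}\dim H^i_c\bigl(W_{\overline{\F}_q},\cL_\psi(g)\bigr).
$$
Katz \cite[Theorem~12]{Katz} proved that
$$
\sum_i\dim H^i_c\bigl(W_{\overline{\F}_q},\cL_\psi(g)\bigr)\le3(e+2)^{n+m}.
$$
See also \cite{WZ} for this bound and refinements of it.

\subsection{Class field towers}\label{app:towers}

Let $k$ be a real quadratic field, and let $G_0$ be the Galois group of its maximal totally real unramified pro-$2$ extension. By Shafarevich's theorem, the relation rank of $G_0$ exceeds its generator rank by at most $\dim_{\F_2}\cO_k^\times/\cO_k^{\times2}=2$. Imposing $m$ further relations increases this difference by at most $m$. By the Golod--Shafarevich theorem, a finite $2$-group of generator rank $g\ge1$ has relation rank greater than $g^2/4$. See \cite[Chapters~III and~X]{NSW}.

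\begin{thebibliography}{99}

\bibitem{Remarks}
N.~Alon, T.~F. Bloom, W.~T. Gowers, D.~Litt, W.~Sawin, A.~Shankar, J.~Tsimerman, V.~Wang and M.~M. Wood,
\emph{Remarks on the disproof of the unit distance conjecture}, arXiv:2605.20695.

\bibitem{BL}
V.~Bergelson and A.~Leibman,
\emph{Polynomial extensions of van der Waerden's and Szemer\'edi's theorems},
J. Amer. Math. Soc. \textbf{9} (1996), 725--753.

\bibitem{BSSZ}
T.~F. Bloom, W.~Sawin, C.~Schildkraut and D.~Zhelezov,
\emph{The sum-product conjecture is false for real numbers}, arXiv:2605.28781.

\bibitem{BC}
J.~Bourgain and M.-C.~Chang,
\emph{Nonlinear Roth type theorems in finite fields},
Israel J. Math. \textbf{221} (2017), 853--867.

\bibitem{SGA}
P.~Deligne,
\emph{Cohomologie \'etale}, SGA $4\frac12$, Lecture Notes in Mathematics, vol.~569, Springer, 1977.

\bibitem{Deligne}
P.~Deligne,
\emph{La conjecture de Weil. II}, Publ. Math. IH\'ES \textbf{52} (1980), 137--252.

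\bibitem{DLS}
D.~Dong, X.~Li and W.~Sawin,
\emph{Improved estimates for polynomial Roth type theorems in finite fields},
J. Anal. Math. \textbf{141} (2020), 689--705.

\bibitem{HLY}
R.~Han, M.~T. Lacey and F.~Yang,
\emph{A polynomial Roth theorem for corners in finite fields},
Mathematika \textbf{67} (2021), 885--896.

\bibitem{HongLim}
G.-D.~Hong and Z.~L. Lim,
\emph{Three term rational function progressions in finite fields},
Int. Math. Res. Not. (2025).

\bibitem{Katz}
N.~M. Katz,
\emph{Sums of Betti numbers in arbitrary characteristic},
Finite Fields Appl. \textbf{7} (2001), 29--44.

\bibitem{KL}
N.~M. Katz and G.~Laumon,
\emph{Transformation de Fourier et majoration de sommes exponentielles},
Publ. Math. IH\'ES \textbf{62} (1985), 145--202.

\bibitem{KW}
N.~Kavrut and S.~Wu,
\emph{A bilinear estimate in $\mathbb F_p$}, preprint (2024).

\bibitem{Kuca}
B.~Kuca,
\emph{Multidimensional polynomial patterns over finite fields: bounds, counting estimates and Gowers norm control},
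Adv. Math. \textbf{448} (2024), Paper No.~109700.

\bibitem{Lewko}
M.~Lewko,
\emph{An improved non-linear Roth-type theorem in finite fields}, arXiv:2604.27501.

\bibitem{LSTW}
J.~Li, C.-Y.~Shen, T.~T. Truong and L.~Wu,
\emph{Polynomial corners in finite fields beyond the distinct-degree case}, arXiv:2609.13891.

\bibitem{Lim}
Z.~L. Lim,
\emph{Uniform nonlinear Szemer\'edi theorem for corners in finite fields}, arXiv:2501.04887.

\bibitem{NSW}
J.~Neukirch, A.~Schmidt and K.~Wingberg,
\emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

\bibitem{Peluse}
S.~Peluse,
\emph{Three-term polynomial progressions in subsets of finite fields},
Israel J. Math. \textbf{228} (2018), 379--405.

\bibitem{PohoataER}
C.~Pohoata,
\emph{Split primes and the Elekes--R\'onyai problem}, arXiv:2606.13619.

\bibitem{PohoataMD}
C.~Pohoata,
\emph{The sharp exponent for the minimal distance problem}, arXiv:2607.20422.

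\bibitem{WZ}
D.~Wan and D.~Zhang,
\emph{Betti number bounds for varieties and exponential sums}, arXiv:2501.12623.

\end{thebibliography}
\end{document}
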